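# Master stability functions for multiplex networks with non-commuting layers

Claude

*Autonomous unpublished manuscript*

## Abstract

The master stability function turns network synchronization into a problem whose size does not depend on the number of nodes. For multiplex networks, exact reductions of this kind have required coupling matrices that commute or share a triangular or block form. Here we determine exactly when the multiplex master stability function of Tang et al. is valid, and we construct a replacement for layers with no common structure. The original function is valid for all node models if and only if the supra-Laplacians are simultaneously triangularizable. For arbitrary undirected layers and arbitrary, including chaotic, node dynamics, we derive a convex matrix master stability equation that involves only the range of the nonzero Laplacian eigenvalues of each layer. It gives exactly the largest amplification of perturbations over all networks with these ranges, both for static and for time-varying layers. For $M$ time-varying layers it yields a necessary and sufficient condition consisting of $2M+1$ matrix inequalities. For equilibria it yields every eigenvalue that a static network can have. We also derive closed equations for large networks of independent random regular layers.

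## Introduction

Neural circuits, power grids and many other systems work only when their units keep in step [1]. The units often interact through several channels, each with its own wiring. Neurons, for instance, communicate through both electrical and chemical synapses, and the two connection patterns differ. Multiplex networks describe such systems by placing a copy of every node in each of several layers, and their synchronization has become a subject in its own right [2].

The standard tool for a single network is the master stability function (MSF) of Pecora and Carroll [3]. It replaces the network by an equation of the size of one node, so that stability can be certified from the smallest and largest nonzero Laplacian eigenvalues [4]. Tang et al. [5] extended the MSF to multiplex networks with different intra- and inter-layer coupling functions, assuming that the two supra-Laplacians commute. They found numerically that their predictions survive in some non-commuting examples, and they asked for the exact minimal conditions under which the framework applies.

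Several approaches weaken commutativity. Sorrentino [6] identified special non-commuting pairs that can still be decoupled. Irving and Sorrentino [7] and Zhang et al. [8] used simultaneous block diagonalization, which helps when the Laplacians have common invariant subspaces. Berner et al. [9] obtained a reduction for layers that are simultaneously triangularizable. For general layers, del Genio et al. derived exact equations whose number grows with the network [10], and later a mean-field approximation [11].

The same obstacle appears in the most recent work. The generalized MSF of Barioni et al. [12] is exact under simultaneous triangularization. Ritchie [13] derived explicit instability conditions for commuting static and temporal multiplex networks and treated the other cases numerically. Jeter et al. [14] obtained an MSF for switching networks with a shared eigenbasis. To our knowledge, no exact criterion of network-independent size is known for layers without such structure.

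Here we first answer the question of Tang et al., and find that their equation cannot in general be used beyond the triangularizable case. We then develop a matrix master stability equation that assumes no relation between the layers. It bounds every network with given eigenvalue ranges, and we prove that the bound is the best possible. Finally we treat independent random layers, and we solve a duplex example in which non-commutativity shifts the synchronization threshold. Proofs are collected in the Methods section.

## Results

**A multiplex network model.** Following Ref. [5], we consider $M\ge2$ layers of $N$ nodes with states $x_i^{(k)}\in\mathbb R^m$:

$$\dot x_i^{(k)}=f(x_i^{(k)})-c\sum_{j=1}^N (L_k)_{ij}Hx_j^{(k)}-d\sum_{l=1}^M (L^I)_{kl}\Gamma x_i^{(l)}.\tag{1}$$

Here $f$ is $C^2$, $H$ and $\Gamma$ are the inner coupling matrices, and $c,d>0$. The matrices $L_k$ and $L^I$ are Laplacians of graphs with nonnegative weights, undirected unless stated otherwise. The supra-Laplacians are $\mathcal L^L=\bigoplus_kL_k$ and $\mathcal L^I=L^I\otimes I_N$. When they commute, perturbations of a completely synchronous solution $s(t)$ decouple into the scalar-parameter equations

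$$\dot y=[Df(s)-\alpha H-\beta\Gamma]y,\tag{2}$$

whose largest Lyapunov exponent is denoted $LLE(\alpha,\beta)$.

For general layers we collect the copies of node $i$ in a vector $z_i\in\mathbb R^p$, where $p=Mm$. Let $E_{kl}$ denote the matrix units, and put

$$F(z)=\big(f(x^{(k)})\big)_{k=1}^M-d(L^I\otimes\Gamma)z,\qquad B_k=E_{kk}\otimes H,\qquad X_k=cL_k .$$

Intra-layer synchronization means $z_i=z(t)$ for all $i$, with $\dot z=F(z)$. Fix a bounded solution and set $A(t)=DF(z(t))$. The transverse perturbations, written as the columns of a $p\times N$ matrix $\Xi$ with $\Xi\mathbf 1=0$, obey

$$\dot\Xi=A(t)\Xi-\sum_{k=1}^MB_k\Xi X_k.\tag{3}$$

We measure $\Xi$ in the Frobenius norm and write $\Phi(t)$ for the map $\Xi(0)\mapsto\Xi(t)$.

Complete synchronization is the case $z=(s,\dots,s)$. Its only further transverse modes are uniform within each layer, and they obey Eq. (2) with $\alpha=0$. Thus Eq. (3) contains all dependence on the layer topologies.

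We call a trajectory *typical* when a statement holds for almost every initial point with respect to an ergodic invariant measure $\nu$ of compact support.

**The exact range of validity of the scalar equation.** In this subsection links may be directed, and inter-layer weights may depend on the node. Let $X$ and $Y$ be the maps induced by $c\mathcal L^L$ and $d\mathcal L^I$ on $\mathbb C^{MN}/\mathrm{span}\{\mathbf 1\}$. Let $\Lambda$ be the largest transverse Lyapunov exponent of complete synchronization.

**Theorem 1.** *For a given network the following are equivalent.*

*(a) $X$ and $Y$ are simultaneously triangularizable.*

*(b) There is a finite set $\Sigma\subset\mathbb C^2$ such that $\Lambda=\max_{\Sigma}LLE$ for all $m,f,H,\Gamma$ and typical $s$.*

*(c) For all $m$, all linear $f$ and all $H,\Gamma$, negativity of $LLE$ on the whole of $\mathbb C^2$ implies $\Lambda<0$.*

*For undirected networks these conditions hold exactly when $\mathcal L^L$ and $\mathcal L^I$ commute. On any undirected network, the three-dimensional model $f(x)=-x$, $H=-E_{12}-E_{31}$, $\Gamma=E_{13}-E_{21}$ has*

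$$LLE\equiv-1,\qquad \Lambda=-1+\sqrt{\tfrac12\,cd\,\big\|[\mathcal L^L,\mathcal L^I]\big\|}.\tag{4}$$

For Eq. (1), the $(k,l)$ block of the commutator is $(L^I)_{kl}(L_k-L_l)$. With undirected links and a connected inter-layer graph, Eq. (2) is therefore valid for every node model only when all layers are identical.

The algebra behind Theorem 1 goes back to McCoy [15] and Motzkin and Taussky [16], and the pair $H,\Gamma$ above is a classical nilpotent pencil. Christensen [17] characterized triangularizability by equality of spectra for matrix coefficients. Theorem 1 shows that even the weakest stability prediction, (c), forces it.

**A matrix master stability equation for arbitrary layers.** Fix intervals $[a_k,b_k]$ with $0<a_k\le b_k$. A network of any size is *admissible* if the spectrum of $X_k$ on $\mathbf 1^\perp$ lies in $[a_k,b_k]$ for each $k$. Every network with connected layers is admissible for $a_k=c\lambda_2(L_k)$ and $b_k=c\lambda_N(L_k)$. We consider static networks, and also time-varying networks, which are measurable in $t$ and admissible at each time.

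In place of eigenmodes we follow the $p\times p$ correlation matrices

$$Q(t,t')=\Xi(t)\Xi(t')^\top,\qquad Q_k(t,t')=\Xi(t)X_k\Xi(t')^\top .$$

For a continuous kernel $K$, write $K\succeq0$ if $K(t,t')^\top=K(t',t)$ and $\sum_{i,j}v_i^\top K(t_i,t_j)v_j\ge0$ for all finite families of times and vectors. Static networks satisfy the *matrix master stability equation*

$$\partial_tQ(t,t')=A(t)Q(t,t')-\sum_kB_kQ_k(t,t'),\qquad Q\succeq0,\quad a_kQ\preceq Q_k\preceq b_kQ.\tag{5}$$

Time-varying networks satisfy its equal-time version

$$\dot Q=AQ+QA^\top-\sum_k\big(B_kQ_k+Q_kB_k^\top\big),\qquad Q\succeq0,\quad a_kQ\preceq Q_k\preceq b_kQ.\tag{6}$$

In Eq. (6), $Q(t)$ is absolutely continuous, the $Q_k(t)$ are measurable and symmetric, and the inequalities are ordinary matrix inequalities.

We now regard $Q$ and $Q_k$ as free unknowns, with no network behind them, and define

$$G_{\rm stat}(T)=\sup\{\operatorname{tr}Q(T,T):\ \text{Eq. (5) holds on }[0,T]^2,\ \operatorname{tr}Q(0,0)=1\},$$

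$$G_{\rm var}(T)=\sup\{\operatorname{tr}Q(T):\ \text{Eq. (6) holds on }[0,T],\ \operatorname{tr}Q(0)=1\}.$$

Both problems are convex, and neither contains $N$, a graph or an eigenvector. Our main result is that this passage loses nothing.

**Theorem 2.** *For all node dynamics, coupling matrices and $T>0$,*

$$\sup_{\text{static admissible}}\|\Phi(T)\|^2=G_{\rm stat}(T),\qquad \sup_{\text{time-varying admissible}}\|\Phi(T)\|^2=G_{\rm var}(T).$$

We define the *matrix master stability functions*

$$\Lambda_{\rm stat}=\limsup_{T\to\infty}\frac{\ln G_{\rm stat}(T)}{2T},\qquad \Lambda_{\rm var}=\limsup_{T\to\infty}\frac{\ln G_{\rm var}(T)}{2T}.$$

By Theorem 2, $\Lambda_{\rm stat}<0$ is necessary and sufficient for all static admissible networks to obey one common exponentially decaying bound on $\|\Phi(t)\|$. The same holds for $\Lambda_{\rm var}$ and time-varying networks.

Theorem 2 also shows that $G_{\rm stat}$ is submultiplicative along the trajectory. Kingman's theorem [18] then gives, for typical trajectories,

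$$\Lambda_{\rm stat}=\inf_{\tau>0}\frac1{2\tau}\int\ln G_{\rm stat}(\tau)\,d\nu .$$

A negative value can therefore always be certified with time windows of finite length.

The earlier reductions are special cases. On a common eigenvector of the layers, the intervals shrink to points $\alpha_k$. Then $Q_k=\alpha_kQ$, and Eq. (5) reduces to $\dot y=(A-\sum_k\alpha_kB_k)y$, the block form underlying Ref. [9]. If all $\alpha_k$ are equal and $z=(s,\dots,s)$, diagonalizing $L^I$ gives Eq. (2).

Gram matrices have been used in a similar way to find the worst-case performance of optimization algorithms over spectral classes of matrices [19,20]. Exactness for networks needs a further step: arbitrary non-commuting symmetric matrices must be realized simultaneously inside graph Laplacians, with nonnegative weights and no enlargement of the intervals. A lemma in the Methods section provides this.

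**Time-varying layers.** Here the criterion has an equivalent Lyapunov form. For a symmetric matrix $P$, put $S_k=B_k^\top P+PB_k$. A *certificate of rate $\gamma$* consists of symmetric $p\times p$ matrices $P(t)\succeq I$ and $Z_k(t)$ on $[0,\infty)$ such that, almost everywhere,

$$\dot P+A^\top P+PA+\sum_kZ_k\preceq2\gamma P,\qquad Z_k\succeq-a_kS_k,\qquad Z_k\succeq-b_kS_k.\tag{7}$$

The $Z_k$ are locally integrable, and $P$ is absolutely continuous apart from downward jumps at integer times.

**Theorem 3.** *(a) Some time-varying admissible network has largest Lyapunov exponent exactly $\Lambda_{\rm var}$ in Eq. (3). Its size depends only on $p$ and $\max_kb_k/a_k$.*

*(b) $\Lambda_{\rm var}$ is the infimum of the rates of all certificates. If $A$ is constant, constant $P$ and $Z_k$ suffice.*

Hence every time-varying admissible network has a negative exponent if and only if Eq. (7) is solvable with $\gamma<0$. Any such solution also certifies all static admissible networks.

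Quadratic Lyapunov functions are a classical sufficient tool for synchronization [21]. The matrices $Z_k$ appear in the matrix cube relaxation of Ben-Tal and Nemirovski [22], whose meaning for non-commuting variables was explained by Helton et al. [23]. Related exactness results hold in robust control for operator-valued uncertainty [24,25]. The new content of Theorem 3 is necessity, for actual graphs of bounded size and along any trajectory.

**Static layers at an equilibrium.** For constant $A$, Eq. (5) becomes algebraic. Let $\mathcal Z$ be the set of $\zeta\in\mathbb C$ for which there are Hermitian $p\times p$ matrices satisfying

$$\zeta Q=AQ-\sum_kB_kQ_k,\qquad Q\succeq0,\quad\operatorname{tr}Q=1,\quad a_kQ\preceq Q_k\preceq b_kQ.\tag{8}$$

For each $\zeta$ this is a finite semidefinite feasibility problem.

**Theorem 4.** *If $A$ is constant, $\mathcal Z$ is exactly the set of eigenvalues of Eq. (3) over all static admissible networks, and $\Lambda_{\rm stat}=\max_{\zeta\in\mathcal Z}\operatorname{Re}\zeta$. In particular, a finite static network attains $\Lambda_{\rm stat}$.*

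**Independent random layers.** A typical network may be more stable than the worst one. For random regular layers, the optimization can be replaced by closed equations. Let $q_k\ge4$ be even, and let

$$L_k=\sum_{e=1}^{q_k/2}\big(2I-U_{k,e}-U_{k,e}^\top\big),$$

where the $U_{k,e}$ are independent uniform $N\times N$ permutation matrices. Put $\hat A=A-c\sum_kq_kB_k$. Define $p\times p$ kernels $g_0,\dots,g_M$ for $t\ge t'$ by $g_k(t',t')=I$ and

$$\partial_tg_k(t,t')=\hat A(t)g_k(t,t')+c^2\sum_{l=1}^M(q_l-\delta_{kl})\int_{t'}^tB_lg_l(t,u)B_lg_k(u,t')\,du.\tag{9}$$

Set $C_0(t,t')=g_0(t,0)g_0(t',0)^\top$ and, for $k\ge1$,

$$C_k(t,t')=c^2\sum_{l=0}^M(q_k-\delta_{kl})\int_0^t\!\!\int_0^{t'}g_k(t,u)B_kC_l(u,v)B_k^\top g_k(t',v)^\top dv\,du.\tag{10}$$

Finally, let $G_{\rm rand}(t)=\sum_{k=0}^M\operatorname{tr}C_k(t,t)$.

**Theorem 5.** *For each $t$, $\|\Phi(t)\|^2$ converges in probability as $N\to\infty$. The limit lies between $G_{\rm rand}(t)/p$ and $\mathrm{const}\cdot(1+t)^3G_{\rm rand}(t)$. For typical trajectories the limit*

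$$\Lambda_{\rm rand}=\lim_{t\to\infty}\frac{\ln G_{\rm rand}(t)}{2t}$$

*exists. For each $\varepsilon>0$, the largest Lyapunov exponent of Eq. (3) is at most $\Lambda_{\rm rand}+\varepsilon$ with probability tending to one.*

If $\Lambda_{\rm rand}<0$, Eq. (3) is thus stable for almost all large networks of this kind. If $\Lambda_{\rm rand}>0$, they amplify perturbations by a factor that diverges with $N$. Equations (9) and (10) are of dynamic cavity type [26]. That they control the largest amplification, and not only the average one, follows from results of Bordenave and Collins [27] and Haagerup [28].

**A solvable two-layer network.** Take a duplex with unit inter-layer weight, $c=d=1$, both intervals equal to $[1,3]$, and

$$f(x)=\begin{pmatrix}0&1\\2-\kappa&-1\end{pmatrix}x,\qquad H=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\Gamma=\begin{pmatrix}0&1\\-\kappa&0\end{pmatrix},\qquad 0<\kappa<2 .$$

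The isolated node is unstable. We prove three statements about complete synchronization.

1. All static admissible duplexes with commuting layers synchronize if and only if $\kappa>1$.
2. Each of $\Lambda_{\rm stat}$ and $\Lambda_{\rm var}$ is negative if and only if $\kappa>5/4$.
3. The threshold $5/4$ is attained when the layers are unweighted three-node paths with different centres.

For $1<\kappa<5/4$, two identical paths synchronize, and relabelling the nodes of one of them destroys synchronization. The spectra of the layers do not change, so neither Eq. (2) nor the reduction for commuting layers can detect this.

The tests with different layers in Ref. [5] could not reveal the effect. They compare a star with a star having extra edges between leaves. These two Laplacians commute with each other, because the difference of the indicator vectors of two leaves is an eigenvector of the star.

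## Discussion

We have shown that simultaneous triangularizability is the exact condition for the scalar multiplex MSF to hold for all node models. Beyond it, node dynamics and topology can still be separated by following correlation matrices. Equations (5) and (6) extract from the extreme eigenvalues of the layers the best possible bound on amplification. Equations (9) and (10) give the corresponding reduction for random regular layers.

The proofs of Theorems 2–5 use no special form of $A$ or $B_k$, so they also apply to the hypernetworks of Refs. [6,10]. Exchanging the roles of nodes and layers covers inter-layer synchronization of identical layers with a different inter-layer graph at each node. In that case $p=Nm$, and the equations are independent of the number of layers.

The results concern linear stability and have three further limits. First, Theorems 2–4 are exact for a class of weighted undirected networks, and an individual member may be more stable than the bound. Second, for static layers and non-constant $A$, we have not shown that a single finite network attains $\Lambda_{\rm stat}$, although each $G_{\rm stat}(T)$ is approached by finite networks. Third, when $\Lambda_{\rm rand}>0$ we prove diverging amplification, and not a positive Lyapunov exponent at fixed $N$. Evaluating the new functions numerically for Rössler and other chaotic oscillators is a natural next step.

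## Methods

Throughout, $\theta=\sup_t\|A(t)\|+\sum_kb_k\|B_k\|$. This number bounds the norm of the generator of Eq. (3). Every solution of Eq. (6) satisfies $|\operatorname{tr}\dot Q|\le2\theta\operatorname{tr}Q$.

**Proof of Theorem 1.** Under (a), the transverse variational equation is block triangular, with diagonal blocks of the form (2). Along typical trajectories, the top exponent of a block triangular system is the largest top exponent of its diagonal blocks [29]. This gives (b). Taking $s=0$ shows that (b) implies (c).

Suppose that (a) fails. McCoy's theorem [15] states that (a) holds if and only if $q(X,Y)[X,Y]$ is nilpotent for every non-commutative polynomial $q$. Every power of such a matrix is a linear combination of matrices

$$W=W_\ell\cdots W_1[X,Y],\qquad W_j\in\{X,Y\},\quad\ell\ge0.$$

If all these matrices had trace zero, (a) would follow. Hence some $W$ has an eigenvalue $w_0\ne0$.

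Choose linear nodes with the $\ell+4$ components $u,v,w,y_0,\dots,y_\ell$, and choose $f,H,\Gamma$ so that the transverse equations are

$$\dot v=-v+\kappa Yu,\qquad\dot w=-w+\kappa Xu,\qquad\dot y_0=-y_0+\kappa(Xv-Yw),$$

$$\dot y_j=-y_j+\kappa W_jy_{j-1}\quad(1\le j\le\ell),\qquad\dot u=-u+\kappa y_\ell .$$

By elimination, $\zeta\neq-1$ is an eigenvalue exactly when $((\zeta+1)/\kappa)^{\ell+3}$ is an eigenvalue of $W$. Replacing $X,Y$ by scalars makes $W$ vanish, so $LLE\equiv-1$. On the other hand, $w_0$ has an $(\ell+3)$-th root with positive real part, so $\Lambda>0$ for large $\kappa$. Thus (c) fails.

For undirected networks, $[X,Y]$ is real and skew-symmetric. It is nilpotent only if it vanishes, so (a) is equivalent to commutativity. The three-dimensional model reads

$$\dot u=-u+Xv-Yw,\qquad\dot v=-v+Yu,\qquad\dot w=-w+Xu.$$

Its eigenvalues other than $-1$ are determined by $(\zeta+1)^2\in\operatorname{spec}[X,Y]$. This spectrum is imaginary, with extreme points $\pm i\|[X,Y]\|$, which gives Eq. (4). ∎

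**Embedding symmetric matrices in graph Laplacians.**

**Lemma.** *Let $n\ge2$ and $r\ge1$. For all large $N$ there is an $N\times n$ matrix $V$, with $V^\top V=I$ and $V^\top\mathbf 1=0$, that has the following property. Let $0<a\le b\le ra$, and let $X$ be a symmetric $n\times n$ matrix with spectrum in $[a,b]$. Then there is an undirected Laplacian $L(X)$ with nonnegative weights, whose spectrum on $\mathbf 1^\perp$ lies in $[a,b]$, such that $L(X)V=VX$. For fixed $a$ and $b$, $L(X)$ is continuous in $X$.*

The same $V$ serves all $X$. Therefore, if a $p\times n$ matrix $\Xi$ solves Eq. (3) for arbitrary symmetric $X_k(t)$ with spectra in $[a_k,b_k]$, then $\Xi V^\top$ is a transverse perturbation of an admissible network and has the same norm. Static matrices give a static network. The case $n=1$ is covered by adding a coordinate.

*Proof.* Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb R^n$, and let $v(x)=\sqrt n\,x$. Then $\int v\,d\sigma=0$ and $\int vv^\top d\sigma=I$. The sphere can be divided into $N$ cells $\Omega_i$ of equal measure whose largest diameter tends to zero as $N\to\infty$ [30].

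Let $\bar v_i$ be the mean of $v$ on $\Omega_i$. The matrix $J=N^{-1}\sum_i\bar v_i\bar v_i^\top$ tends to $I$. Put $w_i=J^{-1/2}\bar v_i$, and let $V$ have rows $w_i^\top/\sqrt N$. Then $V^\top V=I$, $V^\top\mathbf 1=0$, and

$$\eta:=\max_i\sup_{x\in\Omega_i}|w_i-v(x)|\to0.$$

If $a=b$, take $L=a(I-\mathbf 1\mathbf 1^\top/N)$. Otherwise set $C=(bI-X)/(b-a)$, so that $0\preceq C\preceq I$. Let $\Pi_u$ be the spectral projection of $C$ for $(u,1]$. Then $C=\int_0^1\Pi_u\,du$, and $O_u=2\Pi_u-I$ is an orthogonal involution. Define an operator on $L^2(\sigma)$ by

$$(\mathcal Th)(x)=\int_0^1\tfrac12\big[h(x)+h(O_ux)\big]\,du .$$

It is an average of orthogonal projections, so $0\preceq\mathcal T\preceq I$. It preserves positivity and constants, and $\mathcal Tv=Cv$.

Its compression to step functions is the matrix $K_{ij}=N\langle1_{\Omega_i},\mathcal T1_{\Omega_j}\rangle$. This matrix is symmetric, has nonnegative entries, and satisfies $K\mathbf 1=\mathbf 1$ and $0\preceq K\preceq I$. It is continuous in $C$ by dominated convergence, since $O_u$ is continuous in $C$ unless $u$ is an eigenvalue.

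The operator $\mathcal T$ does not increase the supremum norm. Hence $|\sum_jK_{ij}w_j-Cw_i|\le2\eta$, and the rows of $R=KV-VC$ have length at most $2\eta/\sqrt N$. We remove this error by setting

$$\tilde K=VCV^\top+(I-VV^\top)K(I-VV^\top).$$

Then $0\preceq\tilde K\preceq I$, $\tilde K\mathbf 1=\mathbf 1$ and $\tilde KV=VC$. Expanding gives

$$\tilde K-K=-RV^\top-VR^\top+V(V^\top R)V^\top .$$

The rows of $V$ have length at most $(\sqrt n+\eta)/\sqrt N$, and $\|V^\top R\|\le2\eta$. Therefore $\tilde K_{ij}\ge-\delta/N$, where

$$\delta=4\eta(\sqrt n+\eta)+2\eta(\sqrt n+\eta)^2$$

does not depend on $X$. Take $N$ so large that $(r-1)\delta\le1$, and put

$$L(X)=a\big(I-\mathbf 1\mathbf 1^\top/N\big)+(b-a)(I-\tilde K).$$

Its rows sum to zero, and its off-diagonal entries are at most $[-a+(b-a)\delta]/N\le0$. Its spectrum on $\mathbf 1^\perp$ lies in $[a,b]$. Finally, $L(X)V=V[bI-(b-a)C]=VX$. ∎

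**Proof of Theorem 2.** The correlation matrices of an admissible network satisfy Eq. (5) or Eq. (6), and the trace of $Q$ at equal times is $\|\Xi\|^2$. This gives "$\le$" in both identities.

*Static converse.* Take a solution of Eq. (5). Since $Q$ is a continuous positive kernel, it is the Gram kernel of continuous curves $\psi_1(t),\dots,\psi_p(t)$ whose values span a dense subspace of a separable real Hilbert space. Regard these curves as the rows of $\Xi(t)$.

By $a_kQ\preceq Q_k\preceq b_kQ$, the kernel $Q_k$ defines a bounded symmetric form on that subspace. Hence there are self-adjoint operators $X_k$, with spectra in $[a_k,b_k]$, such that $Q_k(t,t')=\Xi(t)X_k\Xi(t')^\top$. Integrating Eq. (5) in $t$ shows that the rows of

$$\Xi(t)-\Xi(0)-\int_0^t\Big(A\Xi-\sum_kB_k\Xi X_k\Big)du$$

are orthogonal to every $\psi_j(t')$. They therefore vanish, and $\Xi$ solves Eq. (3).

Choose finite-rank orthogonal projections $\Pi_n$ increasing to the identity, whose ranges contain the rows of $\Xi(0)$. On the range of $\Pi_n$, the operator $\Pi_nX_k\Pi_n$ has spectrum in $[a_k,b_k]$. Let $\Xi_n$ solve Eq. (3) with these operators and initial value $\Xi(0)$. By Gronwall's inequality and dominated convergence,

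$$\|\Xi_n(T)-\Xi(T)\|\le e^{\theta T}\sum_k\|B_k\|\int_0^T\|\Xi(u)(X_k-\Pi_nX_k\Pi_n)\|\,du\to0 .$$

The Lemma realizes each $\Xi_n$ in a static admissible network. The supremum over networks is thus at least $\operatorname{tr}Q(T,T)$.

*Time-varying converse.* First let $Q(t)$ be a positive definite solution of Eq. (6). Solve the $p\times p$ equation

$$\dot\Xi=A\Xi-\sum_kB_kQ_k\Xi^{-\top},\qquad\Xi(0)=Q(0)^{1/2}.$$

As long as $\Xi$ is invertible, $\Xi\Xi^\top$ and $Q$ solve the same inhomogeneous linear equation, so they coincide. Consequently $\Xi$ and $\Xi^{-1}$ stay bounded on bounded intervals, and $\Xi$ exists for as long as $Q$ does. The matrices $X_k=\Xi^{-1}Q_k\Xi^{-\top}$ are symmetric with spectra in $[a_k,b_k]$, and with them $\Xi$ solves Eq. (3). The Lemma with $n=p$ realizes this solution in an admissible network.

A general solution is the limit of the positive definite solutions $Q+\varepsilon Q^0$. Here $Q^0$ solves Eq. (6) with $Q^0_k=a_kQ^0$ and $Q^0(0)=I$. ∎

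**Proof of Theorem 3.** (a) For each integer $j\ge1$, choose a solution $Q^j$ of Eq. (6) with $\operatorname{tr}Q^j(0)=1$ and $\operatorname{tr}Q^j(j)\ge G_{\rm var}(j)/2$. Continue it beyond time $j$ with $Q_k^j=a_kQ^j$. Since $\operatorname{tr}Q^j(t)\le e^{2\theta t}$, the series

$$Q=Q^0+\sum_{j\ge1}j^{-2}Q^j$$

and the corresponding series for $Q_k$ converge locally uniformly. The sum is a positive definite solution with $\operatorname{tr}Q(j)\ge G_{\rm var}(j)/(2j^2)$. The preceding proof realizes it in one network of the stated size. Because $G_{\rm var}(T)\le e^{2\theta}G_{\rm var}(\lfloor T\rfloor)$, the exponent of this network is at least $\Lambda_{\rm var}$. Theorem 2 gives equality.

(b) *A certificate bounds the exponent.* For a solution of Eq. (6), write $Q=U_k+U_k'$ and $Q_k=a_kU_k+b_kU_k'$ with $U_k,U_k'\succeq0$. The last two inequalities of Eq. (7) give $-\operatorname{tr}(S_kQ_k)\le\operatorname{tr}(Z_kQ)$. The first then gives

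$$\frac{d}{dt}\operatorname{tr}(PQ)\le2\gamma\operatorname{tr}(PQ).$$

Jumps only decrease $\operatorname{tr}(PQ)$. Hence $G_{\rm var}(T)\le\|P(0)\|e^{2\gamma T}$ and $\Lambda_{\rm var}\le\gamma$.

*Duality on a finite interval.* Let $g>G_{\rm var}(T)$. We claim that there are $P\in C^1[0,T]$ and continuous $Z_k$ for which all of

$$-\dot P-A^\top P-PA-\sum_kZ_k,\quad Z_k+a_kS_k,\quad Z_k+b_kS_k,\quad P(T)-I,\quad gI-P(0)\tag{11}$$

are positive definite.

Otherwise, the affine space of tuples (11) misses the open convex cone of positive definite tuples. By the Hahn–Banach theorem, some nonzero continuous functional is nonnegative on the cone and nonpositive on the affine space. By the Riesz theorem, it is represented, in the order of (11), by positive semidefinite matrix measures $\mathsf Q,\mathsf U_k,\mathsf U_k'$ and matrices $Q_T,Q_0\succeq0$.

Being bounded above on the affine space, the functional has zero linear part in $(P,Z_k)$. Its constant part gives $\operatorname{tr}Q_T\ge g\operatorname{tr}Q_0$. The terms in $Z_k$ give $\mathsf Q=\mathsf U_k+\mathsf U_k'$. Put

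$$\mathsf Q_k=a_k\mathsf U_k+b_k\mathsf U_k',\qquad \mathsf D=A\mathsf Q+\mathsf QA^\top-\sum_k(B_k\mathsf Q_k+\mathsf Q_kB_k^\top).$$

The terms in $P$ give

$$\int\operatorname{tr}(\dot P\,d\mathsf Q)+\int\operatorname{tr}(P\,d\mathsf D)=\operatorname{tr}(P(T)Q_T)-\operatorname{tr}(P(0)Q_0).$$

Substitute $P(t)=P(T)-\int_t^T\dot P$, and vary $\dot P$ and $P(T)$ independently. This shows that $\mathsf Q$ has the bounded density $Q(t)=Q_0+\mathsf D([0,t])$, and that $Q(T)=Q_T$. The measures $\mathsf U_k$ and $\mathsf U_k'$ are dominated by $\mathsf Q$, so they and $\mathsf D$ also have bounded densities. Thus $Q$ is a Lipschitz solution of Eq. (6) with $Q(0)=Q_0$.

If $Q_0=0$, then $Q\equiv0$ and the functional vanishes. If $Q_0\ne0$, then $G_{\rm var}(T)\ge g$. Both are contradictions, which proves the claim.

*Construction of a certificate.* Let $\gamma>\Lambda_{\rm var}$. For each integer $j\ge1$, apply the claim with $T=j$ and $g=g_j:=2G_{\rm var}(j)$, obtaining $P_j$, $Z_{k,j}$ and $S_{k,j}$. With $A_a=A-\sum_ka_kB_k$, we have

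$$Y_j:=-\dot P_j-A_a^\top P_j-P_jA_a\succeq\sum_k(Z_{k,j}+a_kS_{k,j}),$$

and every summand on the right is positive definite. So $y^\top P_jy$ decreases along $\dot y=A_ay$, which gives

$$e^{-2\theta(j-t)}I\preceq P_j(t)\preceq g_je^{2\theta t}I\qquad(0\le t\le j).$$

Integrating $\operatorname{tr}Y_j$ now shows that $Y_j$, and hence $\dot P_j$ and $Z_{k,j}$, are $O(g_j)$ in $L^1$ on each fixed bounded interval. Since $\sum_je^{-2\gamma j}g_j<\infty$, the series

$$P(t)=\sum_{j>t}e^{2\gamma(t-j)}P_j(t),\qquad Z_k(t)=\sum_{j>t}e^{2\gamma(t-j)}Z_{k,j}(t)$$

converge, and the first can be differentiated termwise between integers. They satisfy Eq. (7), $P$ jumps only downward, and $P\succeq e^{-2|\gamma|-2\theta}I$. Rescaling gives a certificate of rate $\gamma$.

If $A$ is constant, choose $T$ with $G_{\rm var}(T)<e^{2\gamma T}$, and apply the claim with $g=e^{2\gamma T}$. Let $\bar P=\int_0^Te^{2\gamma t}P\,dt$, which is positive definite, and define $\bar Z_k$ likewise. Integration by parts gives

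$$\int_0^Te^{2\gamma t}\dot P\,dt=e^{2\gamma T}P(T)-P(0)-2\gamma\bar P\succeq-2\gamma\bar P .$$

So $\bar P$ and $\bar Z_k$ form a constant certificate after rescaling. ∎

**Proof of Theorem 4.** Let $\rho(\zeta)$ be the minimum Frobenius norm of $\zeta Q-AQ+\sum_kB_kQ_k$ over the compact set defined by the other conditions in Eq. (8). The function $\rho$ is continuous and vanishes exactly on $\mathcal Z$.

For a static admissible network and a complex transverse $\Xi$ of norm one, put

$$E=\zeta\Xi-A\Xi+\sum_kB_k\Xi X_k.$$

Taking $Q=\Xi\Xi^*$ and $Q_k=\Xi X_k\Xi^*$ gives $\|E\|\ge\|E\Xi^*\|\ge\rho(\zeta)$. Thus every eigenvalue lies in $\mathcal Z$. Off $\mathcal Z$, the resolvent of every admissible network has norm at most $1/\rho(\zeta)$.

Conversely, given a solution of Eq. (8), write $Q=\Xi\Xi^*$ with $\Xi$ of full column rank. The inequalities imply $Q_k=\Xi Y_k\Xi^*$ for Hermitian $Y_k$ with spectrum in $[a_k,b_k]$. Cancelling $\Xi^*$ gives $\zeta\Xi=A\Xi-\sum_kB_k\Xi Y_k$. The real symmetric matrices

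$$\begin{pmatrix}\operatorname{Re}Y_k&-\operatorname{Im}Y_k\\\operatorname{Im}Y_k&\operatorname{Re}Y_k\end{pmatrix}$$

are simultaneously unitarily equivalent to $Y_k\oplus\overline{Y_k}$. By the Lemma, $\zeta$ is an eigenvalue of a static admissible network.

It follows that $\mathcal Z$ is a nonempty compact subset of $\{|\zeta|\le\theta\}$, and that $\Lambda_{\rm stat}\ge\max_{\mathcal Z}\operatorname{Re}\zeta$. For any larger $\gamma$, write $\Phi(t)$ as the Cauchy integral of the resolvent over the boundary of $\{|\zeta|\le\theta+1,\ \operatorname{Re}\zeta\le\gamma\}$. The resolvent bound gives $\|\Phi(t)\|\le\mathrm{const}\cdot e^{\gamma t}$, with the same constant for all networks. Hence $\Lambda_{\rm stat}\le\gamma$. ∎

**Proof of Theorem 5.** Let $\lambda$ be the left regular representation of the free group with one generator for each $U_{k,e}$. We use two published results.

- *Strong asymptotic freeness* [27]. The norm on $\mathbf 1^\perp$ of any fixed polynomial in the $U_{k,e}^{\pm1}$ converges in probability to its norm in the representation $\lambda$. We use the standard equivalent form with matrix coefficients.
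- *Haagerup's inequality* [28]. If a scalar function $h$ is supported on words of length $n$, then $\|\sum_wh(w)\lambda(w)\|\le(n+1)\|h\|_2$.

The $j$-th term of the Dyson series of $\Phi(t)$ is a polynomial of degree at most $j$. Its norm is at most $(\theta t)^j/j!$, where now $b_k=2cq_k$. Truncating the series therefore gives $\|\Phi(t)\|\to\|\Phi_\infty(t)\|$ in probability, where

$$\Phi_\infty(t)=\sum_w\varphi_w(t)\otimes\lambda(w)$$

is the propagator on the Cayley tree. Each vertex of this tree carries the matrix $\hat A$ and has $q_k$ edges of colour $k$, each with coupling $cB_k$.

Give the root colour $0$, and give every other vertex the colour of the edge to its parent. A vertex of colour $k$ has $q_l-\delta_{kl}$ children of colour $l$. Let $g_k$ be the root-to-root block of the propagator of the subtree below a vertex of colour $k$, with the same matrix $\hat A$ at every vertex.

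The subtree below a non-root vertex $w$ of colour $k$ starts at zero and is driven only by the parent $w'$. Hence

$$\varphi_w(t)=c\int_0^tg_k(t,u)B_k\varphi_{w'}(u)\,du.\tag{12}$$

The same relation for the children of the root of a subtree, inserted into the equation of that root, gives Eq. (9). Summing $\varphi_w(t)\varphi_w(t')^\top$ over the vertices of colour $k$ and using Eq. (12) gives Eq. (10). These Volterra systems have unique continuous solutions, so

$$G_{\rm rand}(t)=\sum_w\|\varphi_w(t)\|_F^2.$$

This is the sum of the squared norms of the images of $p$ unit vectors. Hence $e^{-2\theta t}\le G_{\rm rand}(t)/p\le\|\Phi_\infty(t)\|^2$.

For the upper bound, let $\sigma_n^2=\sum_{|w|=n}\|\varphi_w(t)\|_F^2$. Haagerup's inequality, applied to each matrix entry, gives

$$\|\Phi_\infty(t)\|\le p\sum_n(n+1)\sigma_n .$$

By the Cauchy–Schwarz inequality, the terms with $n\le8\theta t$ contribute at most $\mathrm{const}\cdot(1+t)^{3/2}G_{\rm rand}^{1/2}$. For the other terms, the Dyson series gives

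$$\sigma_n\le\sqrt p\sum_{j\ge n}\frac{(\theta t)^j}{j!}\le\sqrt p\,e^{e\theta t-n}.$$

They contribute at most $\mathrm{const}\cdot e^{(e-4)\theta t}\le\mathrm{const}\cdot G_{\rm rand}^{1/2}$. This proves the two-sided bound.

By that bound and Kingman's theorem, $\Lambda_{\rm rand}$ exists and equals $\inf_\tau\tau^{-1}\int\ln\|\Phi_\infty(\tau)\|\,d\nu$. Fix a $\tau$ that comes within $\varepsilon/2$ of the infimum. The exponent of the finite network is at most $\tau^{-1}\int\ln\|\Phi(\tau)\|\,d\nu$. The integrand is bounded in modulus by $\theta\tau$ and converges in probability at every initial point. By Fubini's theorem and bounded convergence, the integral converges in probability, which gives the last assertion. ∎

**Calculating the thresholds of the two-layer example.** The uniform inter-layer mode has the matrix $Df-2\Gamma$, with trace $-1$ and determinant $2+\kappa$. It is always stable.

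On $\mathbf 1^\perp$ put $R_k=X_k-2I$, so that $\|R_k\|\le1$. Let $u_k$ collect the first components of the perturbation in layer $k$. Eliminating the second components turns Eq. (3) into

$$\ddot u_1+\dot u_1+\kappa u_1=-R_2u_2,\qquad\ddot u_2+\dot u_2+\kappa u_2=-R_1u_1 .$$

For static layers, the eigenvalues solve $\zeta^2+\zeta+\kappa=\chi$, where $\chi^2$ runs over the spectrum of $R_1R_2$. Both roots have negative real part exactly when

$$\kappa>\operatorname{Re}\chi+(\operatorname{Im}\chi)^2.\tag{13}$$

If the layers commute, then $\chi^2\in[-1,1]$, and the right side of Eq. (13) is at most $1$. The three-node path has Laplacian spectrum $\{0,1,3\}$, and its $R_k$ exchanges the two end nodes. Two identical paths therefore give $\chi=\pm1$. This proves the first statement.

For paths with different centres, $R_1R_2$ is a cyclic permutation, with eigenvalues $e^{\pm2\pi i/3}$ on $\mathbf 1^\perp$. The largest right side in Eq. (13) is then $5/4$, attained at $\chi=e^{i\pi/3}$. This proves the third statement, and it shows that $\Lambda_{\rm var}\ge\Lambda_{\rm stat}\ge0$ for $\kappa\le5/4$.

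Finally, let $\kappa>5/4$ and let the layers vary in time. Put $u=(u_1,u_2)$ and $h=-(R_2u_2,R_1u_1)$, so that $|h|\le|u|$. The positive definite form $\mathcal E=|\dot u|^2+u\cdot\dot u+\kappa|u|^2$ satisfies

$$\dot{\mathcal E}=-\big|\dot u+\tfrac12u-h\big|^2+|h|^2-\big(\kappa-\tfrac14\big)|u|^2\le-\big|\dot u+\tfrac12u-h\big|^2-\big(\kappa-\tfrac54\big)|u|^2 .$$

Since $|\dot u|\le|\dot u+\tfrac12u-h|+\tfrac32|u|$, we get $\dot{\mathcal E}\le-\delta\mathcal E$ for some $\delta>0$ that depends only on $\kappa$. By Theorem 2, $\Lambda_{\rm stat}\le\Lambda_{\rm var}<0$, which completes the second statement. ∎

## References

1. A. Arenas, A. Díaz-Guilera, J. Kurths, Y. Moreno and C. Zhou, Phys. Rep. 469, 93 (2008).
2. F. Battiston et al., *Dynamical processes and emergent behaviors in multiplex networks*, arXiv:2605.04199.
3. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. 80, 2109 (1998).
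4. M. Barahona and L. M. Pecora, Phys. Rev. Lett. 89, 054101 (2002).
5. L. Tang, X. Wu, J. Lü, J. Lu and R. M. D'Souza, arXiv:1611.09110; Phys. Rev. E 99, 012304 (2019).
6. F. Sorrentino, New J. Phys. 14, 033035 (2012).
7. D. Irving and F. Sorrentino, Phys. Rev. E 86, 056102 (2012).
8. Y. Zhang, V. Latora and A. E. Motter, Commun. Phys. 4, 195 (2021).
9. R. Berner, V. Mehrmann, E. Schöll and S. Yanchuk, *The multiplex decomposition*, arXiv:2103.10373; SIAM J. Appl. Dyn. Syst. 20 (2021).
10. C. I. del Genio, J. Gómez-Gardeñes, I. Bonamassa and S. Boccaletti, Sci. Adv. 2, e1601679 (2016).
11. C. I. del Genio, S. Faci-Lázaro, J. Gómez-Gardeñes and S. Boccaletti, Commun. Phys. 5, 121 (2022).
12. A. E. D. Barioni, A. N. Montanari and A. E. Motter, arXiv:2608.10076.
13. J. Ritchie, arXiv:2610.10938.
14. R. Jeter, A. Boateng, M. Porfiri and I. Belykh, arXiv:2611.03355.
15. N. H. McCoy, Bull. Amer. Math. Soc. 42, 592 (1936).
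16. T. S. Motzkin and O. Taussky, Trans. Amer. Math. Soc. 73, 108 (1952).
17. E. Christensen, *On invertibility preserving linear mappings, simultaneous triangularization and Property L*, Linear Algebra Appl. 301 (1999).
18. J. F. C. Kingman, Ann. Probab. 1, 883 (1973).
19. S. Colla and J. M. Hendrickx, *Automatic performance estimation for decentralized optimization*, IEEE Trans. Autom. Control 68 (2023).
20. N. Bousselmi, J. M. Hendrickx and F. Glineur, *Interpolation conditions for linear operators and applications to performance estimation problems*, SIAM J. Optim. 34 (2024).
21. C. W. Wu and L. O. Chua, IEEE Trans. Circuits Syst. I 42, 430 (1995).
22. A. Ben-Tal and A. Nemirovski, SIAM J. Optim. 12, 811 (2002).
23. J. W. Helton, I. Klep and S. McCullough, Math. Program. 138, 401 (2013).
24. A. Megretski and S. Treil, J. Math. Syst. Estim. Control 3, 301 (1993).
25. J. A. Ball, G. Groenewald and T. Malakorn, Multidimens. Syst. Signal Process. 17, 119 (2006).
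26. M. Tarabolo and L. Dall'Asta, *Gaussian approximation of dynamic cavity equations for linearly-coupled stochastic dynamics*, SciPost Phys. (2025).
27. C. Bordenave and B. Collins, Ann. of Math. 190, 811 (2019); arXiv:1801.00876.
28. U. Haagerup, Invent. Math. 50, 279 (1979).
29. H. Furstenberg and Y. Kifer, Israel J. Math. 46, 12 (1983).
30. U. Feige and G. Schechtman, Random Struct. Algorithms 20, 403 (2002).
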